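\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Bin}{\mathcal{B}^{\mathrm{in}}}
\newcommand{\Bout}{\mathcal{B}^{\mathrm{out}}}
\newcommand{\We}{\mathrm{We}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
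\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\allowdisplaybreaks

\title[Three-dimensional bubbles at small Weber number]{Classification and rigidity of three-dimensional bubbles at small Weber number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas bubble translating steadily through an ideal liquid solves an overdetermined exterior problem, in which the mean curvature balances the squared speed of a potential flow. We determine all axisymmetric solutions at small Weber number, with no assumption on their genus, area, diameter or curvature. For each $N\ge1$ there is exactly one solution made of $N$ almost round spheres joined by thin necks, and there are no others. The range of Weber numbers does not depend on $N$. In particular, the global rigidity known for planar bubbles fails in space, which answers a question of Niebel. Convexity restores rigidity: without any symmetry assumption, the nearly spherical bubble is the only convex solution at small Weber number.
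\end{abstract}

\maketitle

\section{Introduction}

A gas bubble in an ideal liquid that fills the rest of $\R^3$ moves according to the \emph{free boundary Euler equations} with \emph{surface tension}:
\[
\begin{aligned}
\rho(\partial_tU+(U\cdot\nabla)U)+\nabla P&=0,&\quad \nabla\cdot U&=0&&\quad\text{in }\Bout(t),\\
-P&=\sigma H,& U\cdot n&=V_n&&\quad\text{on }\cS(t).
\end{aligned}
\]
The gas occupies a bounded domain $\Bin(t)$ and has pressure zero. The liquid occupies the exterior $\Bout(t)$ and has velocity $U$, pressure $P$ and density $\rho>0$. The interface $\cS(t)$ has surface tension $\sigma>0$ and moves with speed $V_n$ along the unit normal $n$, which points into the liquid. By $H$ we mean the sum of the principal curvatures, so that $H=2$ on the unit sphere.

\subsection*{Steady bubbles}
A \emph{steady bubble} keeps its shape and travels at a constant speed $V>0$, while the liquid is in potential flow and at rest at infinity. If $R$ is the radius of a ball with the same volume as the bubble, the only dimensionless parameter is the \emph{Weber number}
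\[
\We=\frac{\rho V^2R}{\sigma}.
\]

\subsection*{The overdetermined elliptic free boundary value problem}
We pass to the frame of the bubble, rescale, and eliminate the pressure by Bernoulli's law. The unknowns are then a constant $\lambda\in\R$, a bounded domain $\Bin$ of volume $4\pi/3$ with connected $\C^{1,1}$ boundary $\cS$, and a potential $\phi\colon\Bout\to\R$ such that
\begin{equation}\label{eq:main}
\begin{aligned}
-\Delta\phi&=0&&\quad\text{in }\Bout,\\
\partial_n\phi&=0&&\quad\text{on }\cS,\\
\phi(x)&=x_3+o(1)&&\quad\text{as }\abs x\to\infty,\\
-\tfrac12\We\abs{\nabla\phi}^2+H&=\lambda&&\quad\text{on }\cS.
\end{aligned}
\end{equation}
A solution is \emph{axisymmetric} if $\cS$ is invariant under the rotations about a line parallel to $e_3$.

At $\We=0$ the unit sphere is the only solution, by Alexandrov's theorem. Meyer, Niebel and Seis \cite{MNS} continued it to a locally unique branch of nearly spherical axisymmetric solutions. For the planar problem with circulation, Niebel \cite{Niebel} proved that every solution with Weber number at most $3$ is a circle. He asked whether every axisymmetric solution of \eqref{eq:main} with small $\We$ lies on the branch of \cite{MNS}. We answer this question by finding all such solutions.

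\begin{theorem}\label{thm:class}
There are $\We_0>0$ and $C>0$ such that, for $0<\We\le\We_0$, the axisymmetric solutions of \eqref{eq:main} are, up to translation, exactly the members of a sequence
\[
\cS_1(\We),\ \cS_2(\We),\ \cS_3(\We),\ \dots
\]
with the following properties.
\begin{enumerate}
\item The surface $\cS_N(\We)$ is a smooth topological sphere and is symmetric about a horizontal plane. Its distance from the axis is a function of $x_3$ with exactly $N$ local maxima and $N-1$ interior local minima.
\item The maxima differ from $N^{-1/3}$ by at most $CN^{-2/3}\We$, and the minima lie between $C^{-1}N^{-2/3}\We$ and $CN^{-2/3}\We$. The area differs from $4\pi N^{1/3}$ by at most $C\,\We$.
\item As $\We\to0$, the surface $\cS_N(\We)$ converges in the Hausdorff distance to a vertical row of $N$ touching spheres of radius $N^{-1/3}$.
\end{enumerate}
\end{theorem}

The branch of \cite{MNS} is $\cS_1(\We)$. The answer to Niebel's question is therefore negative, but an axisymmetric bubble at small Weber number is determined by its number of lobes. Physically, spheres moving one behind the other repel, and each neck has the radius at which its tension cancels the repulsion.

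The main point of Theorem \ref{thm:class} is that the list is complete. Smallness of $\We$ does not by itself make $H$ almost constant, because $\abs{\nabla\phi}$ is large near thin edges, and neither the area nor $\lambda$ is bounded a priori. The proof has four parts. An integral identity excludes tori at every Weber number (Section \ref{sec:id}). Beurling's estimate and the last equation in \eqref{eq:main} give a pointwise bound for the speed, which forces the bubble to be a chain of spheres when $\abs\lambda/\We$ is large (Section \ref{sec:speed}). The chains are the fixed points of a map that is a contraction uniformly in $N$ (Section \ref{sec:chains}). Finally, a length--area argument in the hodograph plane shows that $\abs\lambda/\We$ is large whenever $\We$ is small (Section \ref{sec:class}).

\subsection*{Convex bubbles}
By Theorem \ref{thm:class}, global rigidity in three dimensions needs a further hypothesis. In Section \ref{sec:convex} we show that convexity is enough, even without symmetry.

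\begin{theorem}\label{thm:convex}
There is $\We_1\in(0,\We_0]$ such that, for $0<\We\le\We_1$, the solutions of \eqref{eq:main} with convex $\Bin$ are exactly the translates of $\cS_1(\We)$.
\end{theorem}

\subsection*{Literature}
The oblate shape of a slowly moving bubble was computed formally by Moore \cite{Moore}. Miksis, Vanden-Broeck and Keller \cite{MVK} followed the branch of the sphere numerically until the poles touch; see also \cite{Benjamin,Meiron}. The uniqueness statements in \cite{MNS}, and in the construction of spiralling bubbles by Gebhard, Niebel and Seis \cite{GNS}, concern a neighbourhood of the sphere. Toroidal bubbles exist if the liquid circulates around them \cite{MS}, and Han and Seis \cite{HS} excluded thick ones with convex symmetric cross-section at low Weber number. Their potential is multivalued, so they do not solve \eqref{eq:main}. The non-circular planar bubbles that make the threshold in \cite{Niebel} sharp are described in \cite{WC}.

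Rows of tangent spheres are a known degeneration of surfaces with almost constant mean curvature; see Ciraolo and Maggi \cite{CM}. The principle that a neck transmits a force proportional to its radius underlies the work of Korevaar, Kusner and Solomon \cite{KKS} and the gluing constructions of Kapouleas \cite{Kap} and of Butscher and Mazzeo \cite{BM}. The result closest to the existence part of Theorem \ref{thm:class} is due to del Pino, Frank and Musso \cite{dPFM}, who construct two spheres joined by a catenoidal neck in Gamow's liquid drop model. There the non-local term is a volume potential, whereas here it is the boundary gradient of a harmonic function on a degenerating domain. In place of gluing we use Kenmotsu's linear equation for surfaces of revolution \cite{Kenmotsu}, which remains regular at the necks. We also use the classical identification of axisymmetric flows with harmonic functions in $\R^5$, as in \cite{Weinstein,AF}.

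\section{Pohozaev and force identities: a preliminary rigidity result}\label{sec:id}

It is convenient to drop the volume constraint. For a bounded domain with connected $\C^{1,1}$ boundary, let $\phi$ solve the first three equations in \eqref{eq:main}, and set $u:=\nabla\phi$ in $\Bout$ and $q:=\abs u$ on $\cS$. For $\lambda\in\R$ and $\eps>0$, we call the domain a \emph{$(\lambda,\eps)$-bubble} if
\begin{equation}\label{eq:jump}
H=\lambda+\eps q^2\qquad\text{on }\cS.
\end{equation}
Since $q$ is H\"older continuous, a Schauder bootstrap shows that bubbles are smooth. Dilation by $a>0$ turns a $(\lambda,\eps)$-bubble into a $(\lambda/a,\eps/a)$-bubble. In particular, every bubble is a dilate of a solution of \eqref{eq:main} with
\begin{equation}\label{eq:We}
\We=2\eps\bigl(3\abs{\Bin}/4\pi\bigr)^{1/3}.
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive absolute constants, and $a\approx b$ means $cb\le a\le Cb$. We write $\cP$ for the area of $\cS$.

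\begin{lemma}\label{lem:poho}
Every $(\lambda,\eps)$-bubble satisfies
\[
2\cP=3\lambda\abs{\Bin}+3\eps\cM,\qquad\text{where }\ \cM:=\abs{\Bin}+\int_{\Bout}\abs{u-e_3}^2\dd x.
\]
\end{lemma}

\begin{proof}
The function $\varphi:=\phi-x_3$ has zero flux through $\cS$, so its expansion at infinity begins with a term homogeneous of degree $-2$. The field
\[
(\abs u^2-1)x-2(x\cdot\nabla\varphi+2\varphi)u
\]
has divergence $-3\abs{\nabla\varphi}^2$. Its flux through large spheres tends to zero, because $x\cdot\nabla\varphi+2\varphi=O(\abs x^{-3})$ and $\partial_3\varphi$ has zero mean on them. Hence $\int_\cS q^2\,x\cdot n\dd\cH^2=3\cM$. Multiply \eqref{eq:jump} by $x\cdot n$ and use Minkowski's identity $\int_\cS H\,x\cdot n\dd\cH^2=2\cP$.
\end{proof}

Until the end of Section \ref{sec:class}, all surfaces are invariant under rotations about the $x_3$-axis. We use cylindrical coordinates $(r,z)$ and identify $(r,z)$ with $r+\ii z$. Let $\Gamma$ be the meridian of $\cS$, and let $D$ be the open subset of $\{r>0\}$ occupied by the liquid. We parametrise $\Gamma$ by arclength as $\gamma(s)$, with the gas on the left, and write $\gamma'=\ee^{\ii\theta}$. Then
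\begin{equation}\label{eq:H}
n=(\sin\theta,-\cos\theta),\qquad H=\theta'+\frac{\sin\theta}{r}.
\end{equation}

\begin{proposition}\label{prop:torus}
Every axisymmetric bubble is a topological sphere.
\end{proposition}

\begin{proof}
Otherwise $\Gamma$ is a closed curve in $\{r>0\}$. Multiplying \eqref{eq:jump} by $\sin\theta=z'$ and integrating gives
\[
\eps\oint q^2\sin\theta\dd s=\oint\frac{\sin^2\theta}{r}\dd s>0.
\]
Let $u_r,u_z$ be the components of $u$. The planar field $(u_z^2-u_r^2-1,-2u_ru_z)$ is $O(\abs x^{-3})$, has planar divergence $2u_r^2/r$, and has normal component $(q^2-1)\sin\theta$ on $\Gamma$. Along the axis, $\int(u_z-1)\dd z=0$ because $\phi-x_3\to0$. The divergence theorem in $D$ therefore yields
\[
\oint q^2\sin\theta\dd s=-\int_D\frac{2u_r^2}{r}\dd r\dd z-\int_\R(u_z(0,z)-1)^2\dd z\le0,
\]
a contradiction.
\end{proof}

From now on, $\gamma\colon[0,L]\to\{r\ge0\}$ is an embedded arc from the lower to the upper pole, with $\theta(0)=0$ and $r>0$ on $(0,L)$. The rest of this section does not use \eqref{eq:jump}, except in its last sentence.

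Rotating $\Gamma$ about the axis in $\R^5=\R^4\times\R$ gives a closed hypersurface $\Sigma$. Let $w$ vanish on and inside $\Sigma$, be harmonic outside, and tend to $1$ at infinity. Then $w$ is subharmonic in $\R^5$. Comparison with the harmonic function $r^{-2}$ gives
\begin{equation}\label{eq:wbound}
0\le w\le1,\qquad 1-w\le r_{\max}^2/r^2,\qquad r_{\max}:=\max_\Gamma r.
\end{equation}
The function $\psi:=r^2w/2$ solves $\partial_r^2\psi+\partial_z^2\psi=r^{-1}\partial_r\psi$ in $D$ and vanishes on $\partial D$. By uniqueness of the flow, it is the Stokes stream function. Thus
\begin{equation}\label{eq:uw}
u_r=-\frac{\partial_z\psi}{r}=-\frac r2\partial_zw,\qquad
u_z=\frac{\partial_r\psi}{r}=w+\frac r2\partial_rw,\qquad q=\frac r2\abs{\nabla w}.
\end{equation}
The planar Laplacian of $r^{-1/2}\psi$ in $D$ is $\frac34r^{-5/2}\psi$. Hence \emph{$r^{-1/2}\psi$ is subharmonic in the half-plane $\{r>0\}$.}

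The axial hydrodynamic force on an initial part of the surface is measured by
\[
T(s):=\int_0^sq^2rr'\dd\tilde s.
\]

\begin{lemma}\label{lem:force}
Suppose that $z$ increases strictly along $\Gamma$. Then $T(L)=0$. If $\Sigma_-$ and $\Sigma_+$ are the parts of $\Sigma$ below and above the height $z(s)$, where $0<s<L$, then
\begin{align}
T(s)&=\frac14\int_{r(s)}^\infty\bigl((\partial_rw)^2-(\partial_zw)^2\bigr)(r,z(s))\,r^3\dd r\label{eq:maxwell}\\
&=\frac{3}{32\pi^4}\int_{\Sigma_-}\int_{\Sigma_+}\frac{y_5-x_5}{\abs{x-y}^5}\abs{\nabla w(x)}\abs{\nabla w(y)}\dd\cH^4(y)\dd\cH^4(x)>0.\label{eq:coulomb}
\end{align}
\end{lemma}

\begin{proof}
The field $\abs{\nabla w}^2e_5-2\partial_zw\nabla w$ is divergence free outside $\Sigma$ and has normal component $\abs{\nabla w}^2\cos\theta$ on $\Sigma$. Integrating over the exterior gives $T(L)=0$. Integrating over its part below $z(s)$ gives \eqref{eq:maxwell}.

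The function $1-w$ is the single layer potential with density $\abs{\nabla w}$ and kernel $(8\pi^2\abs x^3)^{-1}$. On $\Sigma$, the principal value of its gradient is the mean of the two one-sided limits, so
\[
\frac12\abs{\nabla w(x)}\cos\theta=\frac{3}{8\pi^2}\,\mathrm{p.v.}\!\int_\Sigma\frac{y_5-x_5}{\abs{x-y}^5}\abs{\nabla w(y)}\dd\cH^4(y).
\]
The truncated integrals converge boundedly, since the density is H\"older continuous. Multiply by $\abs{\nabla w(x)}$ and integrate over $\Sigma_-$, where $\dd\cH^4=2\pi^2r^3\dd s$. The contribution of $\Sigma_-\times\Sigma_-$ vanishes by antisymmetry, and \eqref{eq:coulomb} follows.
\end{proof}

Finally, we introduce Kenmotsu's variable \cite{Kenmotsu} and the flux of the meridian,
\[
\zeta:=r\ee^{\ii\theta},\qquad F:=\Im\zeta-\abs\zeta^2=r\sin\theta-r^2.
\]
By \eqref{eq:H},
\begin{equation}\label{eq:ken}
\zeta'=1+\ii H\zeta,\qquad (r\sin\theta)'=Hrr',\qquad F'=(H-2)rr'.
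\end{equation}
In particular, $F=\eps T$ for a $(2,\eps)$-bubble.

\section{A pointwise bound for the speed}\label{sec:speed}

We use two facts about a continuous subharmonic function $f\ge0$ in a planar disc $B_\varrho(x_0)$. If $f$ vanishes on an arc joining $x_0$ to $\partial B_\varrho(x_0)$, then Beurling's projection theorem \cite[Ch.~III, Sec.~9]{GM} gives
\begin{equation}\label{eq:beurling}
f(x)\le C\bigl(\abs{x-x_0}/\varrho\bigr)^{1/2}\sup f.
\end{equation}
If $f$ vanishes on an arc with midpoint $x_0$, length $4\varrho$ and absolute curvature at most $1/(10\varrho)$, then
\begin{equation}\label{eq:barrier}
f(x)\le C\bigl(\abs{x-x_0}/\varrho\bigr)\sup f.
\end{equation}
Indeed, such an arc cuts the disc in two. On either side, one compares $f$ in $B_{\varrho/2}(x_*)$ with a multiple of $\log(4\abs{x-x_*}/\varrho)$, where $B_{\varrho/4}(x_*)$ touches the arc at $x_0$ from the other side.

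The exponent $1/2$ in \eqref{eq:beurling} matches the square in \eqref{eq:jump}. This leads to an estimate that requires no information about the shape.

\begin{lemma}\label{lem:speed}
There is $c_0>0$ with the following property. Let $x_0=(r_0,z_0)$ lie on the meridian of a $(\lambda,\eps)$-bubble, let $0<\ell\le r_0/2$, and let $U$ be the component of $D\cap B_\ell(x_0)$ adjacent to $x_0$. If $\psi\le mr_0\ell$ in $U$ and $\eps m^2\ell\le c_0$, then
\[
q(x_0)^2\le Cm^2(1+\abs\lambda\ell).
\]
\end{lemma}

\begin{proof}
Set $f:=(r_0r)^{-1/2}\psi$ in $U$ and $f:=0$ in the rest of $B_\ell(x_0)$. This function is continuous and subharmonic, vanishes on $\Gamma$, and is at most $2m\ell$. Write $x_0=\gamma(s_0)$ and $d(s):=\ell/2-\abs{s-s_0}$. The arc $\{d\ge0\}$ borders $U$, and along it $\abs{\nabla f}\ge q/2$ on the side of $U$.

Let $s_1$ maximise $dq^2$ on this arc, and set $d_1:=d(s_1)$ and $q_1:=q(s_1)$. Both are positive, by Hopf's lemma. For $\abs{s-s_1}\le d_1/2$ we have $q^2\le2q_1^2$. There, \eqref{eq:jump} and \eqref{eq:H} give
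\[
\abs{\theta'}\le K:=\abs\lambda+2\eps q_1^2+2/d_1.
\]
Put $\varrho:=1/(10K)$. By \eqref{eq:beurling} in $B_{\ell/2}(\gamma(s_1))$, we have $f\le Cm(\ell\varrho)^{1/2}$ in $B_\varrho(\gamma(s_1))$. In the latter disc \eqref{eq:barrier} applies and yields
\[
q_1^2\le Cm^2\ell/\varrho\le Cm^2\ell\bigl(\abs\lambda+2\eps q_1^2+2/d_1\bigr).
\]
For small $c_0$, the middle term is absorbed. Hence $\frac\ell2q(x_0)^2\le d_1q_1^2\le Cm^2\ell(1+\abs\lambda\ell)$.
\end{proof}

Take $\ell=r_0/2$ and $m=\frac94\sup_{B_\ell(x_0)}w\le\frac94$. We obtain an absolute constant $c_1>0$ such that
\begin{equation}\label{eq:speed}
q(x_0)^2\le C(1+\abs\lambda r_0)\sup_{B_{r_0/2}(x_0)}w^2\qquad\text{if }0<\eps r_0\le c_1.
\end{equation}

\begin{proposition}\label{prop:graph}
If $\eps$ is sufficiently small, every axisymmetric $(\lambda,\eps)$-bubble with $\abs\lambda=2$ has $\lambda=2$ and satisfies, on $(0,L)$,
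\[
0<\theta<\pi,\qquad r<1,\qquad q\le C,\qquad 0<F\le C\eps.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:speed}, $\abs{H-\lambda}\le\mu:=C\eps$ wherever $r\le2$. If $\lambda=-2$, we replace $(z,\theta,H)$ by $(-z,-\theta,-H)$. In both cases we then have an embedded curve that satisfies \eqref{eq:H} and \eqref{eq:ken}, with $\abs{H-2}\le\mu$ wherever $r\le2$. By \eqref{eq:ken}, $0<\theta<\pi$ for small $s>0$. Let $(0,s_1)$ be the maximal interval on which this holds.

We first work in $[0,s_1]$, before $r$ reaches $2$. At the left endpoint of a component of $\{r'>0\}$, either $r=0$, or $\theta=\pi/2$ and $\theta'\le0$. In the second case $r\le1/H\le1$. In both cases $F\ge0$ at that endpoint, so $r-r^2\ge F\ge-\mu r^2/2$ on the component. Hence $r\le3/2$ on all of $[0,s_1]$, and $F\ge-2\mu$ wherever $r'>0$. On an interval where $r'\le0$, the flux changes by at most $2\mu$. Therefore $F\ge-4\mu$ on $[0,s_1]$.

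Suppose that $s_1<L$, and let $r_1:=r(s_1)>0$. Since $(r\sin\theta)'\le0$ at $s_1$, we have $\theta(s_1)=\pi$. Thus $\zeta(s_1)=-r_1$ and $r_1^2=-F(s_1)\le4\mu$. The linear equation in \eqref{eq:ken} gives
\begin{equation}\label{eq:loop}
\zeta(s_1+\tau)=\ee^{\ii\tau}\sin\tau+O(\sqrt\mu)\qquad\text{for }\abs\tau\le\tfrac14,\quad s_1+\tau\in[0,L].
\end{equation}
On this interval $(\Re\zeta)'=1-H\Im\zeta\ge1/2$. So $\Re\zeta=rr'$ has exactly one zero $s_2$ there, and $s_1<s_2\le s_1+2r_1$. Moreover,
\[
\Im\zeta(s_2)=\int_{s_1}^{s_2}H\Re\zeta\dd s<0.
\]
In particular, $\zeta$ does not vanish on the interval, which therefore contains neither $0$ nor $L$. The arcs before and after $s_2$ are graphs over $r(s_2)\le r\le1/5$. Since $z'(s_2)=-1$, the later graph starts below the earlier one. At $r=1/5$ it lies above the earlier one if $\mu$ is small, because $z'=\Im\zeta/\abs\zeta$ tends boundedly to $\abs{\sin\tau}$ for $\tau\ne0$ as $\mu\to0$, by \eqref{eq:loop}. The two graphs intersect, which is impossible.

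Hence $s_1=L$, and $z$ increases. If $\lambda=-2$, the original curve would descend from its lower to its upper pole. So $\lambda=2$, and $F=\eps T>0$ by \eqref{eq:coulomb}. This gives $r<1$, and then $q\le C$ by \eqref{eq:speed}. The maximum principle for $\abs u$ and \eqref{eq:uw} give $r\abs{\nabla w}\le C$ everywhere. For $r\ge2$, interior estimates and \eqref{eq:wbound} give $\abs{\nabla w}\le Cr^{-3}$. Thus $T\le C$ by \eqref{eq:maxwell}.
\end{proof}

\section{Chains of spheres}\label{sec:chains}

In this section we find all axisymmetric $(2,\eps)$-bubbles for small $\eps$. No constant depends on the number $N$ of spheres.

\subsection{Description by the flux}
The identity $\abs{2\zeta-\ii}^2=1-4F$ shows that $\zeta$ runs close to a circle when $F$ is small. We use the angle on this circle as a parameter $t$, and denote $t$-derivatives by dots.

Let $N\ge1$. We consider functions $F\in\C^1([0,N\pi])$ such that
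\[
F(0)=F(N\pi)=0,\qquad \dot F=g\sin2t\quad\text{with $g$ continuous}.
\]
Those with $g\in\C^{1/2}$ form a Banach space $\mathcal X_N$, with norm $\norm F:=\sup\abs F+\norm g_{\C^{1/2}([0,N\pi])}$. Whether or not $F\in\mathcal X_N$, we call $F$ a \emph{profile} if $\abs F,\abs g\le\delta$ and $F(j\pi)>0$ for $0<j<N$. Here $\delta$ is a small absolute constant, fixed in the proof of Lemma \ref{lem:lip}. The constants in Lemmas \ref{lem:flow} and \ref{lem:lip} are unaffected by decreasing $\delta$.

Given a profile, set
\begin{equation}\label{eq:param}
\beta:=\sqrt{1-4F},\qquad \zeta:=\frac\ii2\bigl(1-\beta\ee^{2\ii t}\bigr),\qquad J:=1-g\,\frac{\beta-\cos2t}{\beta^2}.
\end{equation}
Then $\Im\zeta-\abs\zeta^2=F$, and differentiation gives
\begin{equation}\label{eq:derivs}
\frac{\mathrm d}{\mathrm dt}\abs\zeta^2=\beta J\sin2t=2J\Re\zeta,\qquad
\frac{\mathrm d}{\mathrm dt}\Im\zeta=(\beta J+g)\sin2t.
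\end{equation}
Also $\zeta(j\pi)=\ii a_j$ with $a_j\approx F(j\pi)$. Hence $\Im\zeta>0$ on $(0,N\pi)$. We define the \emph{chain} of $F$ to be the surface with meridian
\[
\gamma(t):=\int_0^tJ\frac{\zeta}{\abs\zeta}\dd\tilde t.
\]
By \eqref{eq:derivs}, this curve has $r=\abs\zeta$. So $\zeta$ is its Kenmotsu variable, $F$ is its flux, and $\dot s=J$. It is embedded because $\dot z>0$. By \eqref{eq:ken},
\begin{equation}\label{eq:HT}
H=2+\frac{2g}{\beta J},\qquad \dot T=\frac12q^2\beta J\sin2t.
\end{equation}

Let $z_j:=z(j\pi)$ and $p_j:=(0,z_j)$. For $\tau:=\abs{t-j\pi}\le\pi/2$, \eqref{eq:derivs} gives $r^2-a_j^2\approx\tau^2\approx r\sin\theta-a_j$. Consequently,
\begin{equation}\label{eq:geom}
r\approx a_j+\tau,\qquad \sin\theta\approx r+\frac{a_j}r,\qquad \abs{z-z_j}\le C\bigl(r^2+\sqrt{a_jr}\bigr)\le Cr.
\end{equation}
The curvature of $\gamma$ is at most $C/r$. On the two end caps, where $j\in\{0,N\}$ and $a_j=0$, it is at most $C$. So the chain is a $\C^{1,1}$ surface. By \eqref{eq:HT}, \emph{it is a $(2,\eps)$-bubble if and only if $F=\eps T$.}

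\subsection{The flow around a chain}

\begin{lemma}\label{lem:flow}
The flow around the chain of any profile satisfies
\[
\abs{\nabla w}\le C,\qquad \norm{q^2}_{\C^{1/2}([0,N\pi])}\le C,\qquad 0\le T\le C,\qquad T(j\pi)\ge c\quad(0<j<N).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: decay at the poles and necks.} We claim that
\begin{equation}\label{eq:decay}
w(x)\le C\abs{x-p_j}\quad(j=0,N),\qquad w(x)\le C\abs{x-p_j}^2\quad(0<j<N).
\end{equation}
By \eqref{eq:geom}, $\Sigma$ has an interior tangent ball of radius $c$ at each pole. Comparison with that ball gives the first bound.

For the second, let $G$ be the set of points outside $\Sigma$ with $r<r_*$ and height between $z(j\pi-\pi/2)$ and $z(j\pi+\pi/2)$, where $r_*$ is a small absolute constant. Its boundary lies in $\Sigma\cup\{r=r_*\}$. Points of $G$ satisfy $r\ge a_j$ and the last inequality in \eqref{eq:geom}. For a suitable $C_0$, the polynomial
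\[
r^2-4(z-z_j)^2+C_0a_j^2
\]
therefore lies between $r^2/2$ and $Cr^2$ on $G$. It is harmonic in $\R^5$, so $w\le Cr^2$ in $G$ by the maximum principle. Since $w\le1$, this proves \eqref{eq:decay}.

Set $k(t):=1$ on the end caps and $k(t):=r(t)$ elsewhere. By \eqref{eq:geom} and \eqref{eq:decay}, $w\le Cr(t)k(t)$ within distance $r(t)$ of $\gamma(t)$. Applying \eqref{eq:barrier} to $r^{3/2}w$ gives
\begin{equation}\label{eq:lin}
w(x)\le Ck(t)\abs{x-\gamma(t)}\qquad\text{for }\abs{x-\gamma(t)}\le cr(t).
\end{equation}
For all other $x$ we have $\abs{x-p_j}\le C\abs{x-\gamma(t)}$, where $j$ is an integer nearest to $t/\pi$. Hence $w\le C\operatorname{dist}(\cdot,\Sigma)$, and so $\abs{\nabla w}\le C$.

\emph{Step 2: boundary charts.} Fix $t_0\in(0,N\pi)$ and write $r_0:=r(t_0)$ and $k_0:=k(t_0)$. For $\abs{t-t_0}\le cr_0$, the meridian is a graph of small slope over its tangent at $t_0$. The rest of the meridian is at distance at least $c'r_0k_0$ from $\gamma(t_0)$. Indeed, $z$ is increasing and $\dot z\ge cr$, which gives a distance $c'r_0^2$. Near a pole, $\abs{\dot r}\ge c$ improves this to $c'r_0$.

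Put $\ell=\ell(t_0):=c_*r_0k_0$, with a small absolute constant $c_*$, and $Q_a:=[-a,a]\times[0,a]$. Then
\[
X(\tau,\nu):=\gamma(t_0+\ell\tau)+\ell\nu\,n(t_0)
\]
maps $Q_2$ diffeomorphically into $\overline D$, and its image meets $\Gamma$ only for $\nu=0$. Let $M:=\ell^{-1}\mathrm DX$. The function $\tilde w:=w\circ X$ vanishes for $\nu=0$ and solves
\[
\nabla\cdot(A\nabla\tilde w)=0,\qquad A:=\Bigl(\frac{r\circ X}{r_0}\Bigr)^3\abs{\det M}\,M^{-1}M^{-\mathsf T}.
\]
Suppose first that $\norm F\le\delta$. Then $A$ is uniformly elliptic, and $A$ and $M^{\pm1}$ are bounded in $\C^{1/2}(Q_2)$. The boundary Schauder estimate \cite[Sec.~8.11]{GT} and \eqref{eq:lin} give
\begin{equation}\label{eq:schauder}
\norm{\tilde w}_{\C^{1,1/2}(Q_{3/2})}\le Ck_0\ell,\qquad \norm{(\nabla w)\circ X}_{\C^{1/2}(Q_{3/2})}\le Ck_0.
\end{equation}
Thus $\norm{q^2(t_0+\ell\,\cdot)}_{\C^{1/2}([-1,1])}\le Cr_0^2k_0^2\le C\ell^{1/2}$. For any continuous function $f$,
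\begin{equation}\label{eq:patch}
\norm f_{\C^{1/2}([0,N\pi])}\le C\sup_{t_0}\,\ell(t_0)^{-1/2}\norm{f(t_0+\ell(t_0)\,\cdot)}_{\C^{1/2}([-1,1])},
\end{equation}
as one sees by distinguishing whether $\abs{t-t'}$ exceeds $\max\{\ell(t),\ell(t')\}$. This proves the bound for $q^2$. For a general profile, the same argument applies with arclength in place of $t$, and the two parameters are uniformly bi-Lipschitz equivalent.

\emph{Step 3: the force.} We have $T\ge0$ by \eqref{eq:coulomb}. We have $T\le C$ by \eqref{eq:maxwell}, since $\abs{\nabla w}\le C(1+r)^{-3}$ by Step 1 and \eqref{eq:wbound}. Moreover, $w\ge1/2$ for $r\ge2$. Harnack's inequality and Hopf's lemma then give $\abs{\nabla w}\ge c$ on belts of width $c$ around the equators $t=j\pi\pm\pi/2$. Keeping only these two belts in \eqref{eq:coulomb} gives $T(j\pi)\ge c$.
\end{proof}

\subsection{A contraction}
For small $\eps>0$, let
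\[
\cA_{N,\eps}:=\{F\in\mathcal X_N\;;\;\norm F\le\delta,\ F(j\pi)\ge\eps^2\text{ for }0<j<N\}.
\]
This set is closed and convex. It is non-empty, since it contains $\eps^2$ times a smooth cut-off that equals $1$ on $[1,N\pi-1]$. We write $\cT[F]$ for the force $T$ of the chain of $F$, as a function of $t$. By Lemmas \ref{lem:force} and \ref{lem:flow} and \eqref{eq:HT},
\begin{equation}\label{eq:Tbound}
\cT[F]\in\mathcal X_N,\qquad \norm{\cT[F]}\le C,\qquad \cT[F](j\pi)\ge c\quad(0<j<N).
\end{equation}

\begin{lemma}\label{lem:lip}
For $F_1,F_2\in\cA_{N,\eps}$ we have $\norm{\cT[F_1]-\cT[F_2]}\le C\abs{\log\eps}\,\norm{F_1-F_2}$.
\end{lemma}

\begin{proof}
Set $d:=\norm{F_1-F_2}$ and $\eta:=d\abs{\log\eps}$. By subdividing the segment from $F_1$ to $F_2$, we may assume that $d/\eps^2$ is as small as we please. Indices $1$ and $2$ refer to the two chains, and $k$, $\ell$, $n$ are those of the first.

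\emph{Step 1: the meridians.} By \eqref{eq:param},
\[
\abs{\zeta_1-\zeta_2}\le Cd\,r_1/k,\qquad \abs{\dot\zeta_1-\dot\zeta_2}\le Cd,\qquad \norm{\beta_1-\beta_2}_{\C^{1/2}}+\norm{J_1-J_2}_{\C^{1/2}}\le Cd.
\]
Since $k\ge c\eps^2$, the ratio $\zeta_2/\zeta_1$ is close to $1$. Hence the difference $e:=\zeta_1/\abs{\zeta_1}-\zeta_2/\abs{\zeta_2}$ of the unit tangents satisfies
\begin{equation}\label{eq:tangent}
\abs e\le Cd/k,\qquad \abs{\dot e}\le Cd/(r_1k).
\end{equation}
By \eqref{eq:geom}, the integral of $1/k$ over an interval of length $\pi$ is at most $C\abs{\log\eps}$. Over such an interval, $z_i$ increases by at least $c$. Fix $t_0\in(0,N\pi)$, and translate both chains vertically so that $\gamma_1(t_0)$ and $\gamma_2(t_0)$ have height $0$. Then
\begin{equation}\label{eq:drift}
\abs{\gamma_1(t)-\gamma_2(t)}\le C\eta(1+\abs{t-t_0})\le C\eta\bigl(1+\abs{\Im\gamma_i(t)}\bigr),\qquad i=1,2.
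\end{equation}

\emph{Step 2: the potentials.} The function
\[
\Theta(x):=\sum_{m\in\mathbb Z}(1+\abs m)\min\{1,\abs{x-me_5}^{-3}\}
\]
is positive and superharmonic in $\R^5$. It is at least $c(1+\abs z)$ for $r\le2$, and at most $C/(1+r)$ for $\abs z\le1+r$. The function $w_2-w_1$ is subharmonic off $\Sigma_1$ and tends to zero at infinity. On $\Sigma_1$ it is at most $C\eta\Theta$, by \eqref{eq:drift} and $\abs{\nabla w_2}\le C$. We apply the maximum principle and then exchange the indices. This gives
\begin{equation}\label{eq:wdiff}
\abs{w_1-w_2}\le\frac{C\eta}{1+r}\qquad\text{for }\abs z\le1+r.
\end{equation}

\emph{Step 3: the speeds.} Form the charts $X_1,X_2$ at $t_0$, using the values $r_0$, $k_0$, $\ell$ and $n(t_0)$ of the first chain for both. This is possible because $\zeta_2/\zeta_1$ is close to $1$. Step 1 gives
\[
\norm{M_1-M_2}_{\C^{1/2}(Q_2)}+\norm{A_1-A_2}_{\C^{1/2}(Q_2)}\le Cd/k_0.
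\]
By \eqref{eq:drift}, \eqref{eq:wdiff} and $\abs{\nabla w_2}\le C$, we have $\abs{\tilde w_1-\tilde w_2}\le C\eta$ on $Q_2$. This difference vanishes for $\nu=0$ and solves
\[
\nabla\cdot\bigl(A_1\nabla(\tilde w_1-\tilde w_2)\bigr)=\nabla\cdot\bigl((A_2-A_1)\nabla\tilde w_2\bigr).
\]
The Schauder estimate and \eqref{eq:schauder} bound it by $C\eta$ in $\C^{1,1/2}(Q_1)$. Since $(\nabla w_i)\circ X_i=\ell^{-1}M_i^{-\mathsf T}\nabla\tilde w_i$, we obtain
\begin{equation}\label{eq:graddiff}
\norm{(\nabla w_1)\circ X_1-(\nabla w_2)\circ X_2}_{\C^{1/2}(Q_1)}\le C\eta/\ell.
\end{equation}
Now $q^2=r^2\abs{\nabla w}^2/4$, so \eqref{eq:schauder} and \eqref{eq:graddiff} give
\[
\norm{(q_1^2-q_2^2)(t_0+\ell\,\cdot)}_{\C^{1/2}([-1,1])}\le Cr_0^2k_0\frac\eta\ell+Cr_0^2k_0d\le C\eta r_0\le C\eta\ell^{1/2}.
\]
The functions $q_i(t)$ are unaffected by the translations in Step 1, and $t_0$ is arbitrary. By \eqref{eq:patch} and \eqref{eq:HT}, $(\dot T_1-\dot T_2)/\sin2t$ is bounded by $C\eta$ in $\C^{1/2}([0,N\pi])$.

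\emph{Step 4: the forces.} In view of Step 3, it remains to prove that $\abs{T_1(t_0)-T_2(t_0)}\le C\eta$ at each equator $t_0=j\pi-\pi/2$. There $n(t_0)=(1,0)$ and $\ell\ge c_*/2$. In \eqref{eq:maxwell} we substitute $r=r_i(t_0)+\varrho$. For $\varrho\le\ell$, the two integrands differ by at most $C\eta$, by \eqref{eq:graddiff}.

Both chains lie in $\{r\le1+C\delta\}$, and $r_i(t_0)\ge1-C\delta$. We fix $\delta$ small compared with $c_*$. The points with $\varrho\ge\ell$ are then at distance at least $cr$ from both chains. At these points, interior estimates, \eqref{eq:wbound} and \eqref{eq:wdiff} give
\[
\abs{\nabla w_i}+r\abs{\nabla^2w_i}\le Cr^{-3},\qquad \abs{\nabla(w_1-w_2)}\le C\eta r^{-2}.
\]
So the integrands differ by at most $C\eta(1+\varrho)^{-2}$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:chains}
There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, the axisymmetric $(\lambda,\eps)$-bubbles with $\abs\lambda=2$ are, up to translation, exactly the chains of profiles $F_{N,\eps}\in\mathcal X_N$, one for each $N\ge1$. These profiles satisfy
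\[
\norm{F_{N,\eps}}\le C\eps,\qquad F_{N,\eps}(j\pi)\ge c\eps\quad(0<j<N),\qquad \norm{F_{N,\eps}-F_{N,\eps'}}\le C\abs{\eps-\eps'}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Tbound} and Lemma \ref{lem:lip}, for small $\eps$ the map $\eps\cT$ sends $\cA_{N,\eps}$ into itself and has Lipschitz constant at most $1/2$. Let $F_{N,\eps}$ be its fixed point. Its chain is a $(2,\eps)$-bubble, and the first two estimates follow from \eqref{eq:Tbound}. If $\eps<\eps'$, both fixed points lie in $\cA_{N,\eps}$. The third estimate then follows from
\[
F_{N,\eps}-F_{N,\eps'}=\eps\bigl(\cT[F_{N,\eps}]-\cT[F_{N,\eps'}]\bigr)+(\eps-\eps')\cT[F_{N,\eps'}].
\]

Conversely, consider any axisymmetric bubble with $\abs\lambda=2$ and small $\eps$. Proposition \ref{prop:graph} applies. Since $\abs{2\zeta-\ii}=\beta=1+O(\eps)$, we can write $\zeta$ as in \eqref{eq:param}, with a smooth function $t(s)$ such that $t(0)=0$. Equation \eqref{eq:ken} reads $(\zeta-\ii/2)'=2\ii(\zeta-\ii/2)+\ii\eps q^2\zeta$, so
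\[
t'=1+\frac{\eps q^2}2\Bigl(1-\frac{\cos2t}\beta\Bigr)=1+O(\eps).
\]
As $\zeta(L)=0$, we have $t(L)=N\pi$ for an integer $N\ge1$. In the parameter $t$, the flux satisfies $\dot F=g\sin2t$ with $g=\frac12\eps q^2\beta\dot s=O(\eps)$. It is therefore a profile. Comparing $(r^2)'=2\Re\zeta$ with \eqref{eq:derivs} gives $\dot s=J$, so the bubble is a translate of the chain of $F$. Lemma \ref{lem:flow} and the formula for $t'$ now give $\norm F\le C\eps$ and $F(j\pi)=\eps T(j\pi)\ge c\eps$. Hence $F$ is a fixed point of $\eps\cT$ in $\cA_{N,\eps}$, and $F=F_{N,\eps}$.
\end{proof}

\section{Classification for small Weber numbers}\label{sec:class}

\subsection{Exclusion of thin films}
Proposition \ref{prop:chains} covers the case in which $\abs\lambda/\eps$ is large. In the remaining case, a small Weber number would require the gas to be spread out in thin films. We show that this does not happen.

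\begin{proposition}\label{prop:volume}
For each $\Lambda>0$ there is $v_\Lambda>0$ such that every axisymmetric $(\lambda,1)$-bubble with $\abs\lambda\le\Lambda$ has volume at least $v_\Lambda$.
\end{proposition}

We need two elementary observations. First, consider two subarcs of $\Gamma$ of a fixed length and with bounded curvature, whose midpoints are at a small distance $b$. Their tangent lines at the midpoints make an angle $O(\sqrt b)$, since otherwise the arcs would cross. We call this the \emph{non-crossing property}.

Second, suppose that in some Cartesian coordinates $\Gamma$ contains a graph $f(\xi)$ with gas below it and a graph $f(\xi)-h(\xi)$ with gas above it. Assume that $f'$, $f''$, $h'$ and $1/r$ are bounded. By \eqref{eq:H}, the mean curvatures at the two points over $\xi$ satisfy
\begin{equation}\label{eq:facing}
H_1+H_2=-\frac{h''}{(1+(f'-h')^2)^{3/2}}+O(\abs h+\abs{h'}).
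\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
Constants may depend on $\Lambda$, except in Steps 2 and 3, where they are absolute.

\emph{Step 1: the lower pole $p$.} By \eqref{eq:speed}, $\abs H\le C$ wherever $r\le c_1$. By \eqref{eq:ken}, an initial part of $\Gamma$ is a graph over $0\le r\le r_*$, with $r_*=r_*(\Lambda)>0$, on which $\abs{\sin\theta}\le Cr\le1/2$ and $\abs{\theta'}\le C$. We call it the polar graph. The corresponding piece of $\Sigma$ has tangent balls of radius $c$ at $p$ on both sides. The argument for \eqref{eq:barrier}, now in $\R^5$, gives $w(x)\le C\abs{x-p}$. By \eqref{eq:speed},
\begin{equation}\label{eq:stagnation}
q(x)\le C\abs{x-p}\qquad\text{for all }x\in\Gamma\cap\{r\le c_1\}.
\end{equation}

\emph{Step 2: an exposed point.} Let $0<d\le r_*/10$, to be fixed in Step 4. Let $E\subset\R^2$ be the section of $\overline{\Bin}$ by a plane through the axis, and let $O$ be the unbounded component of $\{\operatorname{dist}(\cdot,E)>d\}$. As a complementary component of a continuum, $O$ has connected boundary. This boundary is symmetric about the axis and therefore meets it. It also contains a point with $r=r_{\max}+d$, where $rw/2>0.9d$ by \eqref{eq:wbound}. So there is $y\in\partial O$ with
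\[
r(y)>0,\qquad \psi(y)=0.9\,d\,r(y).
\]
Since $w\le1$, we have $r(y)\ge1.8d$. The disc $B_d(y)$ lies in $D$ and touches $\Gamma$ at a point $x_0$, with $r_0:=r(x_0)\ge0.8d$. On $B_d(y)\cup B_{d/2}(x_0)$ we have $r\approx r_0$.

For $0<\varrho\le d/2$, put $y_\varrho:=x_0+\varrho(y-x_0)/d$, and let $\alpha_\varrho$ be the component of $D\cap\partial B_\varrho(x_0)$ that contains $y_\varrho$. This arc has two distinct endpoints on $\Gamma$, because both halves of $\Gamma$ leave $B_\varrho(x_0)$. Together with the subarc $\Gamma_\varrho$ of $\Gamma$ between them, it bounds a Jordan domain $U_\varrho$. The rest of $\Gamma$ is connected to the axis and lies outside $U_\varrho$, so $U_\varrho\subset D$.

The connected unbounded set $\overline O$ does not meet $\partial U_\varrho$, so $y\notin U_\varrho$. The open segment from $y$ to $x_0$ crosses $\partial U_\varrho$ exactly once. It follows that $x_0\in\Gamma_\varrho$ and that $\alpha_{\varrho'}\subset U_\varrho$ for $\varrho'<\varrho$. By the maximum principle,
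\[
\Psi(\varrho):=\sup_{\alpha_\varrho}\psi=\sup_{U_\varrho}\psi,
\]
and this quantity is non-decreasing in $\varrho$.

\emph{Step 3: we have $\Psi(d/4)\le Cdr_0$.} The map $(\phi,\psi)\colon D\to\R\times(0,\infty)$ is proper, because $\phi-z$ is bounded, $\psi\ge(r^2-r_{\max}^2)/2$, and $\psi=0$ on $\partial D$. Its Jacobian with respect to $(z,r)$ is $r\abs u^2\ge0$. All regular values therefore have the same number of preimages, namely the degree. Preimages of values with large $\psi$ lie in a half-plane $\{r>r_1\}$ on which $(\phi,\sqrt{2\psi})$ is $\C^1$-close to $(z,r)$ and hence injective. By Sard's theorem, almost every value has at most one preimage.

Set $\Phi:=(\phi-\phi(y),\psi/r_0)$. In $D\cap B_{d/2}(x_0)$ we have $\abs{\mathrm D\Phi}^2\le C\abs{\det\mathrm D\Phi}$. Harnack's inequality and the interior gradient estimate for $\psi$ in $B_d(y)$ give $\abs u\le C$ on $B_{3d/4}(y)$. Thus $\abs{\Phi(y_\varrho)}\le C_1d$ for $d/4\le\varrho\le d/2$.

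Suppose that $\Psi(d/4)=KC_1dr_0$ with $K>1$, and let $G:=\{x\in D\;;\;C_1d<\abs{\Phi(x)}<KC_1d\}$. By Step 2,
\[
\log K\le\int_{\alpha_\varrho\cap G}\frac{\abs{\mathrm D\Phi}}{\abs\Phi}\dd\cH^1\qquad\text{for }d/4\le\varrho\le d/2.
\]
As in the classical length--area method, we apply the Cauchy--Schwarz inequality, integrate in $\varrho$, and use the area formula:
\[
(\log K)^2\le C\int_G\frac{\abs{\det\mathrm D\Phi}}{\abs\Phi^2}\dd r\dd z\le C\log K.
\]
Hence $K\le C$.

\emph{Step 4: an arc on which the speed is bounded below.} Let $x\in\Gamma_{d/4}\cap B_{d/8}(x_0)$. The component of $D\cap B_{d/8}(x)$ adjacent to $x$ lies in $U_{d/4}$. By Step 3, the first hypothesis of Lemma \ref{lem:speed} holds at $x$ with $\ell=d/8$ and an absolute constant $m$. We fix $d=d(\Lambda)$ so small that the second holds too. Then $q$, and hence $\abs{\theta'}$, is at most $C$ on $\Gamma_{d/4}\cap B_{d/8}(x_0)$. The endpoints of $\Gamma_{d/4}$ lie on $\partial B_{d/4}(x_0)$. So each point of $\Gamma_{d/4}\cap B_{d/16}(x_0)$ is the midpoint of a subarc of length $d/8$ with bounded curvature.

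Choose Cartesian coordinates with $x_0=(0,0)$ and $y=(0,d)$. The subarc through $x_0$ contains a graph $f(\xi)$, $\abs\xi\le c$, with $f(0)=f'(0)=0$, $\abs{f''}\le C$ and gas below it. Let $b=b(\Lambda)>0$ be small. Suppose that a point of $\Gamma_{d/4}\cap B_b(x_0)$ lies above this graph. By the non-crossing property, it belongs to a second graph of small slope, which passes above $x_0$ at height at most $2b$. That graph enters $B_d(y)$, which is impossible.

The part of $B_b(x_0)$ above the graph of $f$ thus misses $\partial U_{d/4}$, and so it lies in $U_{d/4}\subset D$. Starting from the value $\psi(y)$, Harnack's inequality and Hopf's lemma for $\psi/r_0$ give $\mu=\mu(\Lambda)>0$ such that
\begin{equation}\label{eq:lower}
q^2\ge4\mu\qquad\text{on the graph of $f$ over }\abs\xi\le b/2.
\end{equation}

\emph{Step 5: the case $\lambda\ge-\mu$.} Consider the open lens over $\abs\xi<b/2$ between the graphs of $f$ and $f-\tau(b^2/4-\xi^2)$. For $\tau\le1$ it stays in $\{r\ge d/2\}$, and for sufficiently small $\tau>0$ it lies in the gas. Let $\tau\le1$ be maximal with the latter property. Near the two corners of the lens, $\Gamma$ coincides with the graph of $f$. So if $\tau<1$, then $\Gamma$ touches the lower side of the lens at an interior point. Near that point, $\Gamma$ is a graph $f-h$ with gas above it, and at that point $\abs h+\abs{h'}\le C\tau$ and $h''\ge-2\tau$. By \eqref{eq:jump}, \eqref{eq:lower} and \eqref{eq:facing},
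\[
2\mu\le2\lambda+4\mu\le H_1+H_2\le C\tau.
\]
In all cases $\tau\ge c$, and the rotated lens has volume at least $c$.

\emph{Step 6: the case $\lambda<-\mu$.} By \eqref{eq:stagnation}, there is $\varrho=\varrho(\Lambda)\in(0,r_*/4)$ such that $-\Lambda\le H\le-\mu/2$ on $\Gamma\cap B_{4\varrho}(p)$. The curvature of $\Gamma$ is then bounded in $B_{4\varrho}(p)\cap\{r\ge\varrho/2\}$. Let $a=a(\Lambda)>0$ be small. For $r\in I:=[\varrho,2\varrho]$, let $h(r)$ be the minimum of $a$ and the length of the maximal vertical segment of gas that starts on the polar graph.

By the non-crossing property, any arc of $\Gamma$ within distance $2a$ of this part of the polar graph has the same slope up to $O(\sqrt a)$. Hence $h$ is Lipschitz continuous with $h'=O(\sqrt a)$, and it is smooth where $h<a$. If $h<a$ on all of $I$, then \eqref{eq:facing}, in the coordinates $(r,-z)$, gives $h''\ge\mu/2$ on $I$. For small $a$ this contradicts $h'=O(\sqrt a)$. So $h=a$ somewhere, $\int_Ih\dd r\ge c$, and again the volume is at least $c$.
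\end{proof}

\subsection{Conclusion of the classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The volume and the area of a chain are
\[
\pi\int_0^{N\pi}\abs\zeta\,(\Im\zeta)\,J\dd t\qquad\text{and}\qquad2\pi\int_0^{N\pi}\abs\zeta\,J\dd t.
\]
These expressions are $CN$-Lipschitz functions of $F$ on $\{\norm F\le\delta\}$, and at $F=0$ they equal $4\pi N/3$ and $4\pi N$. By Proposition \ref{prop:chains} and \eqref{eq:We}, the Weber number of the chain of $F_{N,\eps}$ is
\[
W_N(\eps)=2N^{1/3}\eps\,h_N(\eps),\qquad\text{with }\ \abs{h_N(\eps)-1}\le C\eps,\quad\abs{h_N(\eps)-h_N(\eps')}\le C\abs{\eps-\eps'}.
\]
We decrease $\eps_0$, independently of $N$, so that $W_N$ is strictly increasing and $h_N\ge1/2$ on $(0,\eps_0]$. For $0<\We\le\eps_0$ and each $N$, there is then exactly one $\eps\in(0,\eps_0]$ with $W_N(\eps)=\We$. Let $\cS_N(\We)$ be the corresponding chain, dilated to volume $4\pi/3$. It solves \eqref{eq:main}.

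Conversely, take any axisymmetric solution of \eqref{eq:main}. By Proposition \ref{prop:torus}, it is a topological sphere. Its dilate by $\We/2$ is a $(2\lambda/\We,1)$-bubble of volume $\pi\We^3/6$. Put $\Lambda:=2/\eps_0$, and choose $\We_0\le\eps_0$ with $\pi\We_0^3/6<v_\Lambda$. For $\We\le\We_0$, Proposition \ref{prop:volume} gives $\abs\lambda>\We/\eps_0$. The dilate of the solution by $\abs\lambda/2$ is thus a $(\pm2,\eps)$-bubble with $\eps=\We/\abs\lambda<\eps_0$. By Proposition \ref{prop:chains}, it is the chain of some $F_{N,\eps}$, and $W_N(\eps)=\We$. So the solution is a translate of $\cS_N(\We)$.

By \eqref{eq:derivs}, the critical points of $r$ in $(0,N\pi)$ are the $N$ equators, where $r=1+O(\eps)$, and the $N-1$ necks, where $r=a_j\approx\eps$. The dilation factor is $N^{-1/3}(1+O(\eps))$, and $\eps\approx N^{-1/3}\We$. This gives (2). Reflection in a horizontal plane preserves solutions and the number $N$, so uniqueness gives the symmetry in (1). Finally, as $\eps\to0$, the derivative $\dot\gamma$ converges boundedly and almost everywhere to $\ee^{\ii t}\operatorname{sgn}(\sin t)$, which gives (3).
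\end{proof}

\section{Global rigidity of convex bubbles}\label{sec:convex}

We no longer assume any symmetry. Consider a sequence of convex solutions of \eqref{eq:main} with $\eps:=\We/2\to0$ and with centroid at the origin. We omit the index of the sequence.

\begin{lemma}\label{lem:ball}
We have $\lambda\to2$, and $\Bin$ converges to the unit ball in the Hausdorff distance.
\end{lemma}

\begin{proof}
At a maximum of $\phi|_\cS$ we have $q=0$, so $\lambda\ge0$. Let $a_1\le a_2\le a_3$ be the semiaxes of the John ellipsoid of $\Bin$, and let $y_1,y_2,y_3$ be the corresponding coordinates about its centre. The body contains this ellipsoid and lies in its threefold dilate. Hence $a_1a_2a_3\approx1$ and $\cP\approx a_2a_3$.

The constant field $-e_3$ has a vector potential that is linear in $(y_1,y_2)$ and independent of $y_3$. Cut this potential off at distance $a_2$ from the body, and let $Y$ be its curl. Then $\abs Y\le C$, and $Y-(u-e_3)$ is divergence free in $\Bout$ and tangent to $\cS$. It is thus orthogonal to the gradient $u-e_3$. Therefore
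\begin{equation}\label{eq:kelvin}
\cM\le\int_{\R^3}\abs Y^2\dd x\le Ca_2^2a_3.
\end{equation}

We claim that $\eps a_2\to0$. Otherwise, we pass to a subsequence and dilate by $1/a_2$, so that $\eps\ge c$, $a_2=1$ and $a_1\to0$. By \eqref{eq:kelvin} and averaging, there is $\abs\tau\le a_3/2$ such that the integral of $\abs{u-e_3}^2$ over the liquid in the slab $\{\abs{y_3-\tau}<1/4\}$ is at most $C$. We shift $y_3$ by $\tau$. Over the disc of radius $1/2$ about the origin of the $(y_2,y_3)$-plane, one side of $\cS$ is a concave graph $y_1=f$ with $0\le f\le3a_1$. So $\nabla f\to0$ uniformly on the concentric disc $B$ of radius $1/4$, and
\[
c\int_Bq^2\le\int_BH=-\int_B\nabla\cdot\frac{\nabla f}{\sqrt{1+\abs{\nabla f}^2}}\longrightarrow0.
\]
In the cylinder $\R\times B$, the fields $u\,\mathbf 1_{\{y_1>f\}}$ are locally bounded in $L^2$ and divergence free. Their curls are surface measures with density of modulus $q$, and these tend to zero. Any weak limit is therefore harmonic in the cylinder. It vanishes for $y_1<0$, and hence identically. On the other hand, along a subsequence $u$ converges in the half-slab $\{y_1>0,\ \abs{y_3}<1/4\}$ to a harmonic field that differs from a constant unit vector by an $L^2$ function. By unique continuation this field is zero, a contradiction.

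Thus $\eps\cM=o(\cP)$, and Lemma \ref{lem:poho} gives $\lambda=(1-o(1))\cP/(2\pi)$. Let $\kappa_1\ge\kappa_2\ge0$ be the principal curvatures and $\chi:=\kappa_2/\kappa_1$. We follow the proof of the Heintze--Karcher inequality in \cite{MR}. Every point of $\Bin$ lies on an inner normal at distance at most $1/\kappa_1$ from $\cS$, so
\[
\abs{\Bin}\le\int_\cS\int_0^{1/\kappa_1}(1-\kappa_1\tau)(1-\kappa_2\tau)\dd\tau\dd\cH^2=\int_\cS\frac{4-(1-\chi)^2}{6H}\dd\cH^2.
\]
Since $H\ge\lambda$, we obtain $\int_\cS(1-\chi)^2\dd\cH^2\le4\cP-6\lambda\abs{\Bin}=6\eps\cM=o(\cP)$. Moreover, $\kappa_1\kappa_2=H^2\chi/(1+\chi)^2\ge\frac14\lambda^2(1-(1-\chi)^2)$. The Gauss--Bonnet theorem now gives
\[
4\pi\ge(1-o(1))\frac{\lambda^2\cP}4=(1-o(1))\frac{\cP^3}{16\pi^2}.
\]
By the isoperimetric inequality, $\cP\to4\pi$, and so $\lambda\to2$. As $a_2a_3\le C$, we have $a_1\ge c$ and $a_3\le C$. Blaschke's selection theorem and the equality case of the isoperimetric inequality complete the proof.
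\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The chain of $F_{1,\eps}$ has $\abs F\le C\eps r^2$. Its principal curvatures $\sin\theta/r=1+F/r^2$ and $H-\sin\theta/r$ are both $1+O(\eps)$. So $\cS_1(\We)$ is convex for small $\We$, whereas $\cS_N(\We)$ is not convex for $N\ge2$. By Theorem \ref{thm:class}, it suffices to show that all but finitely many members of our sequence are axisymmetric.

By Lemma \ref{lem:ball} and convexity, $\cS=\{(1+h(\omega))\omega\;;\;\omega\in\mathbb S^2\}$ with $h\to0$ in $\C^1$. The mean curvature is a quasilinear operator in $h$, of the form
\[
H=2-(\Delta_{\mathbb S^2}+2)h+\mathcal R(h),\qquad\norm{\mathcal R(h)}_{L^4}\le C\norm h_{\C^1}\norm h_{W^{2,4}}.
\]
The Sobolev embedding and the Calder\'on--Zygmund estimate give
\begin{equation}\label{eq:CZ}
\norm h_{\C^{1,1/2}}\le C\norm h_{W^{2,4}}\le o(1)+C\eps\sup q^2.
\end{equation}

We next bound $q$. Let $\Xi(x):=(1+\vartheta(\abs x)h(x/\abs x))x$, where $\vartheta$ is a fixed smooth cut-off with $\vartheta(1)=1$ that vanishes on $[2,\infty)$. Set $v:=\nabla(\phi\circ\Xi)$ and $A:=(\det\mathrm D\Xi)(\mathrm D\Xi^{\mathsf T}\mathrm D\Xi)^{-1}$. Then $Av$ is divergence free for $\abs x>1$ and tangent to the unit sphere. On the shell $\Omega:=\{1<\abs x<3\}$ we therefore have
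\begin{equation}\label{eq:neumann}
v=v_0+\mathcal N\bigl((I-A)v\bigr).
\end{equation}
Here $v_0$ is the flow past the unit ball. For $G$ supported in $\{\abs x\le2\}$, we write $\mathcal NG$ for the gradient of the decaying solution of $\nabla\cdot(\nabla\varphi-G)=0$ in $\{\abs x>1\}$, with $(\nabla\varphi-G)\cdot x=0$ on the unit sphere. By the standard estimates for the Neumann problem, $\mathcal N$ is bounded in $L^{13}(\Omega)$ and in $\C^{1/2}(\overline\Omega)$.

Since $A\to I$ uniformly, \eqref{eq:neumann} gives $\norm v_{L^{13}}\le C$; this is Meyers' perturbation argument \cite{Meyers}. Let $K:=\sup_\Omega\abs v$, and suppose that $K\ge1$. By \eqref{eq:neumann},
\[
\norm v_{\C^{1/2}}\le C+o(1)\norm v_{\C^{1/2}}+CK\norm h_{\C^{1,1/2}},
\]
so $\norm v_{\C^{1/2}}\le CK^3$ by \eqref{eq:CZ}. Then $\abs v\ge K/2$ on a set of measure at least $cK^{-12}$, and the $L^{13}$ bound gives $K\le C$. Thus $v$ is bounded in $\C^{1/2}$, and $h\to0$ in $W^{2,4}$ by \eqref{eq:CZ}.

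Let $\hat h$ and $\hat q$ belong to the image of the bubble under any rotation about the $x_3$-axis. This image is a solution with the same $\lambda$ and $\eps$. Put $d:=\norm{h-\hat h}_{W^{2,4}}$, and regard $q$ and $\hat q$ as functions on $\mathbb S^2$. Subtracting the two equations \eqref{eq:neumann} and estimating in $\C^{1/2}$ gives $\sup\abs{q^2-\hat q^2}\le Cd$. Hence
\[
\norm{(\Delta_{\mathbb S^2}+2)(h-\hat h)}_{L^4}\le\norm{\mathcal R(h)-\mathcal R(\hat h)}_{L^4}+C\eps d=o(1)\,d.
\]
The kernel of $\Delta_{\mathbb S^2}+2$ consists of the linear functions. Both centroids are at the origin, so $\int_{\mathbb S^2}\bigl((1+h)^4-(1+\hat h)^4\bigr)\omega\dd\cH^2=0$. The projection of $h-\hat h$ onto the kernel is therefore $o(1)\,d$ as well. We conclude that $d=o(1)\,d$, uniformly in the rotation. So all but finitely many members of the sequence are axisymmetric.
\end{proof}

\begin{remark}
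The proofs do not give useful numerical values for $\We_0$ and $\We_1$, and we do not know the optimal thresholds. We also leave open whether \eqref{eq:main} has solutions at arbitrarily small Weber number that are neither convex nor axisymmetric.
\end{remark}

\end{document}
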